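# Envy-free graph cutting with few edges: a short proof and a linear exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deligkas, Eiben, Ganian, Hamm and Ordyniak proved that one can find an envy-free division of a graph with $k$ divisible edges into connected pieces for $n$ agents, or decide that none exists, in time $n^{O(k^2)}$. We give a short elementary proof that also improves the bound to $n^{O(k)}$. The algorithm only solves square systems of linear equations and tests for perfect matchings.

## 1. The problem and the result

We use the model of [1], which builds on that of Bei and Suksompong [3].

Let $G=(V,E)$ be a connected simple graph with $k\ge1$ edges. Each edge is a separate copy of $[0,1]$, whose *ends* $0$ and $1$ represent its two vertices. A *segment* is an interval in one edge. It may be open, closed, half-open or degenerate. Segments of different edges are *adjacent* if they contain ends that represent the same vertex. A *piece* is a collection of segments that is connected under adjacency.

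A *division* is a list of pieces $P_1,\dots,P_n$ whose segments partition every edge. It is *vertex-disjoint* if, for every vertex, all ends representing that vertex lie in one piece.

Each agent $a\in[n]=\{1,\dots,n\}$ has rational utilities $u_a(e)\ge0$, normalized as in [1] so that $\sum_e u_a(e)=1$. She values a segment $I$ of edge $e$ at $|I|\,u_a(e)$, and her value $u_a(P)$ for a piece is the sum over its segments. A *solution* is a division together with a bijection $\sigma:[n]\to[n]$ such that nobody envies anybody:
$$u_a(P_{\sigma(a)})\ge u_a(P_j)\qquad\text{for all }a,j\in[n].$$
The problem EF-GC is to find a solution or report that none exists. The problem EF-VDGC also requires the division to be vertex-disjoint. One agent can simply take everything, so we assume $n\ge2$.

**Previous result.** Deligkas et al. showed that both problems are NP-hard even for two agents. Their main theorem [1, Theorem 10] is that both can be solved in time $n^{O(k^2)}$, suppressing a polynomial factor in the input length. I know of no better bound and no different proof. A journal version [2] appeared in 2026. I have not had access to its full text, so all comparisons here are with the full arXiv version of [1].

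**Theorem.** *EF-GC and EF-VDGC can be solved with $n^{O(k)}$ arithmetic operations, and in time $n^{O(k)}L^{O(1)}$ on inputs of bit length $L$.*

**What is new.** The contributions are the shorter proof and the exponent $O(k)$ in place of $O(k^2)$.

The idea is as follows. Once a little combinatorial data is fixed, a division is described by $2k$ numbers. For each assignment $\sigma$, the envy-free choices of these numbers form a polytope. There are $n!$ such polytopes, but all are bounded by hyperplanes from *one* list of length $n^3+5k$. So we can list all their vertices without knowing $\sigma$, and recover $\sigma$ afterwards by matching.

We use only two outside results. Gaussian elimination solves rational linear systems with polynomially many arithmetic operations and in polynomial time [4]. A maximum matching in a bipartite graph can be found in polynomial time [5].

## 2. The proof

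### 2.1 Two numbers per edge

Call a segment *outer* if it contains an end of its edge, and *inner* otherwise. An inner segment is adjacent to nothing, so in any division it is a whole piece.

A *shape* specifies, for each edge $e$, a number of cuts $c_e\in\{0,\dots,n\}$ and two labels $\ell_e,r_e\in[n]$, with $\ell_e=r_e$ if $c_e=0$. Given a shape, let $B\subseteq\mathbb R^{2k}$ be the set of vectors $x=(s_e,\delta_e)_{e\in E}$ that satisfy the $5k$ inequalities
$$0\le s_e\le1,\qquad 0\le\delta_e\le1,\qquad s_e+(c_e-1)\delta_e\le1\qquad(e\in E).\tag{1}$$

For $x\in B$, cut each edge $e$ at the equally spaced points
$$t_h=s_e+(h-1)\delta_e,\qquad h=1,\dots,c_e.$$
Precisely, put $t_0=0$ and $t_{c_e+1}=1$, and take the segments $(t_h,t_{h+1}]\setminus\{1\}$ for $h=0,\dots,c_e$. Add the end $0$ to the first segment and label it $\ell_e$. Add the end $1$ to the last segment and label it $r_e$. These segments partition $e$.

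Now group the outer segments of all edges by label, and let each inner segment be a group by itself. Call the shape *valid* if there are exactly $n$ groups and they form a division (a vertex-disjoint one, for EF-VDGC).

The two ends of an edge always lie in its first and last segment, even when some lengths are zero. So adjacency and vertex-disjointness do not depend on $x$. Hence validity does not depend on $x$ either, and it can be tested at $x=0$.

For a valid shape, number the groups $P_1(x),\dots,P_n(x)$ in an order independent of $x$. Every length $t_{h+1}-t_h$ is an affine function of $x$. Therefore
$$v_{ai}(x):=u_a(P_i(x))$$
is an explicit affine function of $x$ with rational coefficients.

**Lemma 1.** *If the instance has a solution, then there are a valid shape, a point $x\in B$ and a bijection $\sigma$ such that*
$$v_{a\sigma(a)}(x)\ge v_{aj}(x)\qquad\text{for all }a,j\in[n].\tag{2}$$

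*Proof.* Take a solution, and suppose agent $a$ receives an inner segment $I$ of edge $e$. The $n$ pieces have total value $1$ to her and she envies nobody, so $|I|\,u_a(e)\ge1/n$. Thus $|I|>0$ and $u_a(e)>0$. Any other inner segment $J$ of $e$ is a piece she does not envy, so $|I|\ge|J|$. By symmetry, all inner segments of $e$ have the same length.

Let $\delta_e$ be this length, or $0$ if $e$ has no inner segment. Let $s_e$ be the length of the segment containing the end $0$. Let $\ell_e$ and $r_e$ be the indices of the pieces containing the ends $0$ and $1$. Let $c_e+1$ be the number of segments of $e$. At most two of them are outer and at most $n-1$ are inner, so $c_e\le n$.

The segments built from this shape and this $x$ have the same lengths, contain the same ends, and are grouped in the same way as those of the solution. So (1) holds, the shape is valid, and giving each agent the group corresponding to her piece satisfies (2). ∎

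### 2.2 The algorithm

For a valid shape, let $H$ be the following list of $5k+n^3$ linear equations in $x$:

- the $5k$ inequalities (1), turned into equations;
- the equations $v_{ai}(x)=v_{aj}(x)$ for all $a,i,j\in[n]$.

> **Algorithm.** For every valid shape and every choice of $2k$ equations from $H$:
>
> 1. Solve the chosen equations. Skip this choice unless they have a unique solution $x$ and $x\in B$.
> 2. Join each agent $a$ to every index $i$ that maximizes $v_{ai}(x)$. If this bipartite graph has a perfect matching, output $P_1(x),\dots,P_n(x)$ with that matching, and stop.
>
> If nothing was output, report that there is no solution.

Its correctness rests on a textbook fact about vertices of polytopes, which we prove for completeness.

**Lemma 2.** *Let $Q\subseteq\mathbb R^d$ be a nonempty bounded set defined by finitely many non-strict linear inequalities. Then some $d$ of these inequalities, turned into equations, have a unique solution, and it lies in $Q$.*

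*Proof.* Choose $x\in Q$ at which as many inequalities as possible are tight. If their coefficient vectors did not span $\mathbb R^d$, they would all stay tight along some line through $x$. Since $Q$ is bounded, we could move along that line within $Q$ until another inequality became tight, a contradiction. So some $d$ of the tight inequalities have linearly independent coefficient vectors, and these determine $x$. ∎

### 2.3 Proof of the theorem

**Correctness.** Every output is a solution, because the shape is valid, $x\in B$, and each agent receives one of her favourite pieces.

Conversely, suppose a solution exists. Take the shape and the bijection $\sigma$ from Lemma 1. The set $Q\subseteq\mathbb R^{2k}$ defined by (1) and (2) is nonempty and bounded. Each of these inequalities, turned into an equation, belongs to $H$. By Lemma 2, one of the algorithm's choices of $2k$ equations therefore has a unique solution $x$, and $x\in Q\subseteq B$. At this $x$, condition (2) says that $\sigma$ is a perfect matching in the graph of step 2. So the algorithm outputs a solution.

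**Running time.** There are at most $((n+1)n^2)^k\le(2n^3)^k$ shapes. Since $\binom Nd\le(3N/d)^d$ and $n\ge2$, the number of choices of equations per shape is
$$\binom{5k+n^3}{2k}\le\Big(3\cdot\frac{5+n^3}{2}\Big)^{2k}\le(3n^3)^{2k}.$$
This gives at most $(18n^9)^k=n^{O(k)}$ iterations.

Testing a shape, writing down $H$, and carrying out steps 1 and 2 each take $(nk)^{O(1)}$ arithmetic operations and time $L^{O(1)}$. Since $k\le n^k$, both bounds in the theorem follow. ∎

## 3. Comparison and credit

The proof in [1, Section 4] has six stages.

1. Guess who holds the ends of each edge, and how many agents lie inside it.
2. Guess an "envy-critical" agent for each ordered pair of edges.
3. Enumerate "portfolios" of orderings of the agents, using an algorithm of Basu, Pollack and Roy that samples every cell defined by a family of polynomials.
4. Guess another envy-critical agent for each pair of an edge and a holder of an end, and check the guesses for consistency.
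5. Build and solve a linear program. The analysis must show that, for the right guesses, every solution of it extends to an envy-free assignment.
6. Assign the remaining agents by matching.

Our shapes are a version of stage 1, and we keep the matching of stage 6. The equal-length observation reproved in Lemma 1 is also from [1]. Stages 2–5 make up most of that proof, and here they are replaced by the list $H$ and Lemma 2.

The saving comes from never trying to certify an assignment before the cuts are known. It also removes the up to $\Theta(k^2)$ guessed agents of stages 2 and 4, which cause the quadratic exponent. All agents are treated alike, so the four kinds of envy constraint in [1] become the single condition (2). We never order agents by ratios of utilities, so edges of utility zero need no special care.

Two related ideas appear elsewhere. Goldberg, Hollender and Suksompong [6, Section 6.1] use, for an interval cake, the fact that envy-freeness is a linear system once the assignment and the combinatorial position of the cuts are fixed. Subdividing a low-dimensional space according to the agents' preferences is a known method for markets with few goods; see Devanur and Kannan [7] and Alaei, Jalaly and Tardos [8]. Those market algorithms enumerate cells, as does [1]. Here vertices suffice, because all the constraints are linear and non-strict.

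We do not settle the separate question in [1] of whether the problems are fixed-parameter tractable in $k$.
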